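\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\TV}{d_{\rm TV}}

\begin{document}

\title[Replica symmetry breaking in two dimensions]{Full Replica Symmetry Breaking in a\\ Two-Dimensional Ising Model With Stationary Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nearest-neighbor Ising model on two layers of the square lattice whose couplings are stationary and ergodic, and are i.i.d.\ with any prescribed law on a positive density of bonds. At every sufficiently low temperature, the overlaps on these bonds converge to those of a Ruelle cascade with infinitely many levels. The model has infinitely many incongruent pure states, and along a sequence of squares their free energy differences are bounded by a power of the logarithm of the volume. Thus, for stationary environments, two dimensions do not exclude replica symmetry breaking, and incongruence does not force free energy fluctuations of the order of the square root of the volume.
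\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A central question about short-range spin glasses is whether they can have the many pure states, organized by overlap, of Parisi's mean-field solution~\cite{P79}. The states at issue are those that differ throughout space. Following~\cite{HF87,ANSW14}, and writing $\sigma_e$ for the product of the spins at the ends of an edge $e$, we use the following notion.

\begin{df}
Gibbs states $\Gamma$ and $\Gamma'$ are called incongruent if, for some $\varepsilon>0$, the set of edges with $|\Gamma(\sigma_e)-\Gamma'(\sigma_e)|>\varepsilon$ has positive lower density.
\end{df}

The classical objection to such states is of Imry--Ma type~\cite{FH87}. In a box of side $L$ they respond differently to about $L^d$ independent couplings, so their free energies should differ by about $L^{d/2}$, with Gaussian tails. The difference can never exceed a constant times $L^{d-1}$, and for $d=2$ these statements are incompatible. Aizenman and Wehr~\cite{AW90} made this reasoning rigorous for first-order transitions. Arguin, Newman, Stein and Wehr~\cite{ANSW14} adapted it to the Edwards--Anderson (EA) model. They proved a variance bound of volume order for states drawn from two translation-covariant metastates with different mean edge correlations, and suggested extending the method to restrict the Gibbs states further. Newman and Stein~\cite{NS24} later argued that, for i.i.d.\ symmetric couplings, the bound extends to arbitrary incongruent pure states of the periodic metastate. Mean-field theory also points away from two dimensions: its interface calculation puts the lower critical dimension for replica symmetry breaking (RSB) at $5/2$~\cite{FPV94}.

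In this paper we show that neither conclusion is a general property of two-dimensional disordered systems. We construct a zero-field Ising model on $\Z^2\times\{1,2\}$ that has all the ingredients of the Imry--Ma argument. Its interactions are nearest-neighbor, its couplings are stationary and ergodic, and its metastate is covariant under translations and under local changes of the independent couplings. The bonds on which we compare states have positive density and carry i.i.d.\ couplings, for instance standard Gaussians. Nevertheless the model has full RSB. Its overlaps are ultrametric, and their distribution consists of two atoms with an atomless part between them. Its incongruent states have free energy differences of order at most $(\log L)^C$ along a sequence of squares.

The remaining couplings, which we call the scaffold, are designed for the purpose and have long-range correlations. We therefore do not decide anything about the EA model with i.i.d.\ couplings on every edge, and there is no formal conflict with~\cite{NS24}. The result does show that a proof of the absence of many states for that model must use more than the ingredients listed above.

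The closest earlier work is that of White and Fisher~\cite{WF06}, who argued nonrigorously that certain short-range models with correlated couplings have infinitely many states. Franz, Parisi and Ricci-Tersenghi~\cite{FPR26} have recently proved that the overlap does not concentrate in hierarchical and one-dimensional long-range spin glasses. They do not obtain ultrametricity or the number of steps of the breaking. We know of no earlier proof of RSB for a two-dimensional finite-range model with independent disorder at positive density. Hierarchical stationary counterexamples have a precedent in percolation~\cite{HM09}. Our main tool is a quantitative form of the invariance of Ruelle's cascades under reweighting~\cite{R87,BS98}, which is closely related to stochastic stability~\cite{AC98}. We also borrow the encoding of logic in Ising couplings and its layout on two layers~\cite{B82,C11}, and the polynomial construction of limited independence~\cite{J74}.

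\section{Basic Outline of Proof}
\label{sec:outline}

The plane is divided into nested blocks, each containing four blocks of the previous level. A block of level $k$ has side of order $2^k$. It communicates with the rest of the system only through a {\it label} of $k^{O(1)}$ bits, carried by thin ferromagnetic strips. For each value of the label the block has a partition function, which depends on all the independent couplings inside it.

A block chooses one of a very large number of {\it options}. An option specifies the label of the block, the labels of its four sub-blocks, and an energy. These data imitate a Ruelle cascade with uniformly distributed marks. Multiplying the weights of such a cascade by a function of the marks gives a multiple of a cascade again, with the marks tilted in an explicit way. This holds whatever the function is. The disorder in the sub-blocks therefore changes which options dominate, but not the statistics of their relative weights. Here the Imry--Ma argument fails: the competing states are selected, at every scale, to have nearly equal free energies.

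The main difficulty is that a short label must determine the state of a large block. Consider one step of RSB, with parameter $m$. The $m$-th powers of the weights have intensity $t^{-2}dt$, so their sum is spread evenly over the scales $\log t$. If the label takes $K$ values, about $\log K$ scales contribute, and only in the lowest few do two options with the same label compete. Each level thus loses a fraction of the information that is at most a negative power of $\log K$. With $K=2^{k^8}$ these losses are summable. For several steps of RSB we use nested norms, together with an entropy inequality that turns a comparison of norms into a comparison of measures. New steps are added along a sparse sequence of levels.

A second difficulty is that the table of options is much larger than the block. We show that limited independence is enough, so that the table can be computed by a circuit with $k^{O(1)}$ gates. The circuit fits into a corridor between the sub-blocks.

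Section~\ref{sec:cascade} contains the estimates on cascades. The scaffold is built in Section~\ref{sec:scaffold}, and the results are proved in Sections~\ref{sec:proof} and~\ref{sec:cor}.

\section{Preliminaries}
\label{sec:prelim}

We work on $\Z^2\times\{1,2\}$ with nearest-neighbor edges. An edge between the layers is a {\it rung}. A set $\Lambda\subset\Z^2$ is identified with $\Lambda\times\{1,2\}$. We write $E(\Lambda)$ for the edges inside it and $\partial\Lambda$ for the edges leaving it. The Hamiltonian is
\begin{equation}
H_{\Lambda,J}(\sigma)=-\sum_{e\in E(\Lambda)}J_e\sigma_e\ .
\end{equation}

\begin{df}
A scaffold $\Sc$ consists of random couplings $A_e\in[-1,1]$, a random set $\D$ of rungs, and a random collection of squares called blocks, each with an integer level. We require that:
\begin{enumerate}
\item the law of $\Sc$ is invariant and ergodic under the translations of $\Z^2$;
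\item the set $\D$ has positive density;
\item almost surely, for all large $k$ the origin lies in exactly one block $B_k$ of level $k$, and $B_k$ increases to $\Z^2$.
\end{enumerate}
\end{df}

Given a probability measure $\nu$ on $\R$, let $g=(g_e)$ be i.i.d.\ with law $\nu$ and independent of $\Sc$. We set
\begin{equation}
J_e=g_e\quad (e\in\D),\qquad J_e=A_e\quad (e\notin\D)\ .
\end{equation}
The overlap is measured on the independent bonds:
\begin{equation}
R_\Lambda(\sigma,\sigma')=\frac{1}{|\D\cap E(\Lambda)|}\sum_{e\in\D\cap E(\Lambda)}\sigma_e\sigma'_e\ .
\end{equation}
As in~\cite{ANSW14}, the free energy difference of two Gibbs states at inverse temperature $\beta$ is
\begin{equation}
F_\Lambda(J,\Gamma,\Gamma')=\log\frac{\Gamma(\exp\beta H_{\Lambda,J})}{\Gamma'(\exp\beta H_{\Lambda,J})}\ .
\end{equation}

We describe a metastate~\cite{AW90,NS96} by its joint law with the environment.

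\begin{df}
\label{df:meta}
A metastate is a joint law of $(\Sc,g,\Gamma)$, with the above marginal on $(\Sc,g)$, that has the following properties.
\begin{enumerate}
\item {\bf Support on Gibbs states.} Almost surely $\Gamma$ is a Gibbs state for $J$.
\item {\bf Coupling covariance.} For a finite edge set $I$, let $\Gamma^I$ be $\Gamma$ reweighted by $\exp(-\beta\sum_{e\in I\cap\D}g_e\sigma_e)$ and normalized. Then $g_I$ is independent of $(\Sc,g_{I^c},\Gamma^I)$.
\item {\bf Translation covariance.} The joint law is translation-invariant.
\end{enumerate}
\end{df}

The {\it Ruelle cascade} with exponents $0<m_1<\dots<m_r<1$ is a tree of depth $r$. The children of each internal vertex are the points $\xi$ of an independent Poisson process of intensity $t^{-2}dt$ on $(0,\infty)$. A leaf has weight $\prod_l\xi_l^{1/m_l}$, the product running over its ancestral line. The total weight is finite and positive, so leaves can be sampled in proportion to their weights.

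We use the following result of Bolthausen and Sznitman~\cite{BS98}. There is a symmetric random array $U=(U_{ab})_{a\ne b}$, with entries uniform on $(0,1)$ and $U_{ab}\ge\min(U_{ac},U_{bc})$, such that for every choice of exponents the depths of the last common ancestors of independently sampled leaves have the joint law of
\[
\big(\#\{l:m_l<U_{ab}\}\big)_{a\neq b}\ .
\]
Here $-\log U_{ab}$ is the time at which $a$ and $b$ merge in their coalescent. For each $m\in(0,1)$, the classes of the relation $U_{ab}>m$ have Poisson--Dirichlet frequencies with parameter $m$. In particular there are infinitely many classes, and each is infinite.

\section{Main results}
\label{sec:main}

Let $\mu=\mu(\beta)$ be the spontaneous magnetization of the Ising ferromagnet on $\Z^2$ with unit couplings, and put $\tau=1/(\beta\mu^2)$.

\begin{thm}
\label{thm:main}
There are a scaffold and constants $\beta_0,C<\infty$ with the following properties.
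\begin{enumerate}
\item A block $B$ of level $k$ has side between $2^k/C$ and $C2^k$, and $\sum_{e\in\partial B}|J_e|\le k^C$.
\item Let $\nu$ be any law and let $\beta\ge\beta_0$. Let $\sigma^1,\sigma^2,\dots$ be independent samples from the Gibbs measure in $B_k$ with free boundary conditions. Then, under the joint law of the couplings and the samples,
\begin{equation}
\big(R_{B_k}(\sigma^a,\sigma^b)\big)_{a\ne b}\longrightarrow\big(q(U_{ab})\big)_{a\ne b}\qquad\text{in law as }k\to\infty\ .
\end{equation}
The function $q:(0,1)\to[0,1]$ is deterministic and nondecreasing. It is constant on $(0,\tau)$ and on $(2\tau,1)$, and strictly increasing on $(\tau,2\tau)$.
\end{enumerate}
\end{thm}

The limiting overlap distribution has an atom of mass $\tau$ at its minimum, an atom of mass $1-2\tau$ at its maximum, and an atomless part of mass $\tau$ between them. The mass below the top atom is asymptotically proportional to the temperature. One scaffold serves for all $\nu$ and all $\beta\ge\beta_0$.

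The same structure is present in infinite volume.

\begin{cor}
\label{cor:meta}
For every $\nu$ and $\beta\ge\beta_0$ there is a metastate such that, for independent samples $\sigma^1,\sigma^2,\dots$ from $\Gamma$, the limits
\[
R_{ab}=\lim_{L\to\infty}R_{[-L,L]^2}(\sigma^a,\sigma^b)
\]
exist almost surely and have the joint law of $(q(U_{ab}))_{a\ne b}$.
\end{cor}

\begin{cor}
\label{cor:inc}
For every $\nu$ and $\beta\ge\beta_0$, almost surely there are infinitely many pure states that are pairwise incongruent on the bonds of $\D$. Any two Gibbs states satisfy
\begin{equation}
\label{eq:polylog}
|F_{B_k}(J,\Gamma,\Gamma')|\le C'\beta\,(\log|B_k|)^{C}\ ,
\end{equation}
with a constant $C'$ depending only on the law of the scaffold.
\end{cor}

The squares $B_k$ do not depend on $g$, and two of these pure states disagree on a positive fraction of the independent bonds in $B_k$. So for stationary environments, the hypothesis on mean edge correlations in the variance bound of~\cite{ANSW14} cannot be replaced by incongruence. No lower bound by a positive power of the volume holds along these squares.

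\section{Cascades with limited independence}
\label{sec:cascade}

Fix exponents $0<m_1<\dots<m_r<\min(1,2m_1)$, and put $m_{r+1}=1$. The constants in this section may depend on $r$, on the exponents and on the orders of moments taken. They do not depend on any of the sets or weights below, and they are bounded when the exponents range over a compact subset of this region.

\subsection{Nested norms}
A {\it weight} is a function $Z(x,\omega)\ge0$ of $x=(x_1,\dots,x_r)$ and $\omega$, where each variable ranges over a finite set. Write $|Z|$ for its total mass. Define
\[
Z_r(x)=\sum_\omega Z(x,\omega),\qquad Z_{l-1}(x_{<l})=\Big(\sum_{x_l}Z_l(x_{\le l})^{m_l}\Big)^{1/m_l},\qquad\|Z\|=Z_0\ .
\]
For $Z\ne0$, let $P_Z$ be the probability measure given by
\[
P_Z(x_l\mid x_{<l})=(Z_l/Z_{l-1})^{m_l},\qquad P_Z(\omega\mid x)=Z(x,\omega)/Z_r(x)\ .
\]
The product telescopes, so
\begin{equation}
\label{eq:tele}
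Z(x,\omega)=\|Z\|\,P_Z(\omega\mid x)\prod_{l=1}^rP_Z(x_l\mid x_{<l})^{1/m_l}\ .
\end{equation}
If $Z$ is a product of weights in separate variables, then $P_Z$ is the product of their measures. Inserting an exponent whose variable takes only one value changes nothing.

Let $S(\omega)$ take values in the unit ball of a Euclidean space. For $0\le l\le r$ put
\[
Q_l(Z)=P_Z\Big(\big|P_Z(S\mid x_{\le l})\big|^2\Big)\ ,
\]
where, as for Gibbs states, a measure also denotes its expectation.

\begin{lem}
\label{lem:norm}
For weights $Z,Z'$ on the same set, nonzero in (b) and (c):
\begin{enumerate}
\item[(a)] $|Z|\le\|Z\|$ and $\|Z+Z'\|^{m_1}\le\|Z\|^{m_1}+\|Z'\|^{m_1}$;
\item[(b)] if $Z'\le Z$, then $\TV(P_Z,P_{Z'})^2\le\log(\|Z\|/\|Z'\|)$;
\item[(c)] $|Q_l(Z)-Q_l(Z')|\le4\,\TV(P_Z,P_{Z'})$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim in (a) follows from $\sum z_i\le(\sum z_i^m)^{1/m}$. For the second, $Z_r$ is additive in $Z$. If $Z_l^{m_{l+1}}$ is subadditive, then so is $Z_l^{m_l}$, and hence so is $Z_{l-1}^{m_l}$.

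For (b), divide~\eqref{eq:tele} for $Z$ by~\eqref{eq:tele} for $Z'$, take logarithms and integrate against $P_{Z'}$. This gives
\[
0\le P_{Z'}\Big(\log\frac{Z}{Z'}\Big)=\log\frac{\|Z\|}{\|Z'\|}-\sum_{l=1}^{r+1}\frac{h_l}{m_l}\ ,
\]
where the $h_l\ge0$ are the terms in the chain rule for the relative entropy of $P_{Z'}$ with respect to $P_Z$. Since $m_l\le1$, Pinsker's inequality proves the claim.

For (c), note that $Q_l(Z)$ is the maximum of $P_Z(2S\cdot f-|f|^2)$ over functions $f(x_{\le l})$ with $|f|\le1$. The integrand lies in $[-3,1]$.
\end{proof}

\subsection{A random weight}
\label{sec:tree}
Let $Y(y,\omega)>0$ be a weight with $y_l\in\Y_l$. Take integers $K\ge4$, $M\ge\max_l|\Y_l|$ and $D\ge2$, and put $W=\log K$. Consider the tree of depth $r$ in which each internal vertex has $KM$ children, indexed by pairs $(x,j)\in\{1,\dots,K\}\times\{1,\dots,M\}$. Each vertex of depth $l\ge1$ has a random mark $(y,s)\in\Y_l\times(0,M)$.

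We define by induction on $r$ what it means for the marks to be {\it $D$-independent}. For each child of the root, its mark $y$, its mark $s$ and the collection of marks of its descendants are independent. The first two are uniform and the third is $D$-independent. These triples have the same law for all children, and any $D$ of them are independent.

To a vertex of depth $l$ with mark $(y_l,s_l)$, whose ancestors have marks $y_{<l}$, assign
\[
\xi_l=|\Y_l|\,P_Y(y_l\mid y_{<l})/s_l\ .
\]
Summing over the leaves with given $x=(x_1,\dots,x_r)$, define
\begin{equation}
Z^*(x,\omega)=\sum_{j_1,\dots,j_r}P_Y(\omega\mid y)\prod_l\xi_l^{1/m_l}\ .
\end{equation}
By~\eqref{eq:tele},
\begin{equation}
\label{eq:star}
\sum_{j_1,\dots,j_r}Y(y,\omega)\prod_ls_l^{-1/m_l}=\|Y\|\prod_l|\Y_l|^{-1/m_l}\;Z^*(x,\omega)\ .
\end{equation}
For a child of the root and any $f\ge0$, a change of variables gives
\begin{equation}
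\label{eq:int}
M\,\E f(\xi,y)=\sum_{y_1}P_Y(y_1)\int_{|\Y_1|P_Y(y_1)/M}^\infty f(t,y_1)\,\frac{dt}{t^2}\ .
\end{equation}
Thus the children with a given $x_1$ have intensity at most $t^{-2}dt\otimes P_Y(dy_1)$, with equality on $t\ge1$.

The next proposition is the key estimate. Its error does not depend on $Y$, so it can be iterated with no control on the disorder.

\begin{prop}
\label{prop:transfer}
For all $Y$, $S$ and $0\le l\le r$,
\[
\E\,|Q_l(Z^*)-Q_l(Y)|\le CW^{-1/4},\qquad\prob(\|Z^*\|<1)\le CW^{-1/4}\ .
\]
\end{prop}

\begin{proof}
Call a vertex {\it kept} if $W\le\xi\le K$ and no sibling with the same index $x$ has $\xi\ge W$. Let $Z^\circ\le Z^*$ be the contribution of the leaves whose whole ancestral line is kept. Put
\[
X=\|Z^*\|\prod_l(KW)^{-1/m_l},\qquad X^\circ=\|Z^\circ\|\prod_l(KW)^{-1/m_l}\ .
\]
A subscript $c$ denotes the corresponding quantity for the subtree of a child $c$ of the root, with weight $Y(y_c,\cdot)$ and exponents $m_2,\dots,m_r$. We use induction on $r$. At depth zero, $Z^*=Z^\circ=P_Y$ and $X=X^\circ=1$.

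\medskip
{\it Step 1: an upper bound for the norm.} We claim that for fixed $\alpha\in[1/2,1)$,
\begin{equation}
\label{eq:upper}
\E X^{\alpha m_1}\le1+CW^{-1/2}\ .
\end{equation}
Since $m_1/m_2>1/2$ when $r\ge2$, the induction hypothesis gives $\E[X_c^{m_1}\mid y_c,s_c]\le\lambda$ with $\lambda=1+CW^{-1/2}$. By~\eqref{eq:int} and scaling, the points $\zeta_c=\xi_cX_c^{m_1}$ with a given $x_1$ have intensity at most $\lambda t^{-2}dt$. Let $p=m_2/m_1>1$. Lemma~\ref{lem:norm}(a), applied to the subtrees, gives
\[
KW\,X^{m_1}\le\sum_{x_1}\Big(\sum_{j_1}\zeta_c^p\Big)^{1/p}\le T_1+T_2+T_3\ ,
\]
where
\[
T_1=\sum_{x_1}\Big(\sum_{j_1}\zeta_c^p1_{\{\zeta_c\le1\}}\Big)^{1/p},\qquad T_2=\sum_c\zeta_c1_{\{1<\zeta_c\le K\}},\qquad T_3=\sum_c\zeta_c1_{\{\zeta_c>K\}}\ .
\]
We have $\E T_1\le CK$ by Jensen's inequality, $\E T_2\le\lambda KW$, and
\[
\E T_3^\alpha\le\lambda K\int_K^\infty t^{\alpha-2}dt\le CK^\alpha\ .
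\]
Hence $\E X^{\alpha m_1}\le(\lambda+C/W)^\alpha+CW^{-\alpha}$, which proves~\eqref{eq:upper}.

\medskip
{\it Step 2: the kept vertices.} For a vector-valued function $f$ on $\Y_1$ with $|f|\le1$,
\begin{equation}
\label{eq:lln}
\E\,\Big|\frac1{KW}\sum_{c\text{ kept}}\xi_cf(y_c)-P_Y(f)\Big|\le CW^{-1/2}\ .
\end{equation}
To see this, first sum over all $c$ with $W\le\xi_c\le K$. By~\eqref{eq:int} the normalized sum has mean $(1-W^{-1}\log W)P_Y(f)$. By pairwise independence its variance is at most $(KW)^{-2}K\int_W^Kdt\le W^{-2}$. Pairwise independence also shows that the terms removed because of a sibling have expected total size at most $\int_W^\infty t^{-2}dt=W^{-1}$.

We now claim that
\begin{equation}
\label{eq:kept}
\E\,|(X^\circ)^{m_1}-1|+\E\,|P_{Z^\circ}(S)-P_Y(S)|+\sum_{l=0}^r\E\,|Q_l(Z^\circ)-Q_l(Y)|\le CW^{-1/2}\ ,
\end{equation}
where $P_{Z^\circ}(S)$ and $Q_l(Z^\circ)$ are read as zero if $Z^\circ=0$. Let $\Phi(Z)$ be one of $1$, $P_Z(S)$, or $Q_l(Z)$ with $l\ge1$. Let $\Phi'$ be, respectively, $1$, the mean of $S$, or $Q_{l-1}$, for weights of depth $r-1$. Each $x_1$ has at most one kept child, so
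\[
(X^\circ)^{m_1}\Phi(Z^\circ)=\frac1{KW}\sum_{c\text{ kept}}\xi_c\,(X_c^\circ)^{m_1}\,\Phi'(Z_c^\circ)\ .
\]
Also $\Phi(Y)=P_Y(f)$ for $f(y_1)=\Phi'(Y(y_1,\cdot))$. Since $|z^{m_1}-1|\le|z^{m_2}-1|$, the induction hypothesis gives
\[
\E\Big[\,\big|(X_c^\circ)^{m_1}\Phi'(Z_c^\circ)-f(y_c)\big|\ \Big|\ y_c,s_c\Big]\le CW^{-1/2}\ .
\]
We sum these errors over all $c$ with $W\le\xi_c\le K$, kept or not, and apply~\eqref{eq:lln}. The result is
\[
\E\,|(X^\circ)^{m_1}\Phi(Z^\circ)-\Phi(Y)|\le CW^{-1/2}\ .
\]
The case $\Phi=1$ lets us remove the factor $(X^\circ)^{m_1}$ in the other cases. Since $Q_0(Z)=|P_Z(S)|^2$, this proves~\eqref{eq:kept}.

\medskip
{\it Step 3: comparison.} Put $\theta=m_1/2$. By~\eqref{eq:upper} and~\eqref{eq:kept}, both $\E(X^\theta-(X^\circ)^\theta)$ and $\prob((X^\circ)^\theta<1/2)$ are at most $CW^{-1/2}$. When $(X^\circ)^\theta\ge1/2$ we have $\|Z^*\|^{m_1}\ge KW/4\ge1$, and by Lemma~\ref{lem:norm}(b),
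\[
\TV(P_{Z^*},P_{Z^\circ})^2\le\log\frac{X}{X^\circ}\le\frac2\theta\big(X^\theta-(X^\circ)^\theta\big)\ .
\]
Lemma~\ref{lem:norm}(c) and~\eqref{eq:kept} complete the proof.
\end{proof}

The measure $P_{Z^*}$ describes a block as seen from the levels above it. For the outermost block we need the ordinary normalization instead. Define {\it cascade samples} $\omega^1,\omega^2,\dots$ of $Y$ as follows. Sample leaves of a Ruelle cascade. Mark the vertices successively according to $P_Y(y_l\mid y_{<l})$, independently on different branches. Given the marks, draw the $\omega^a$ independently, each from $P_Y(\cdot\mid y)$ with the marks $y$ leading to the $a$-th leaf.

\begin{prop}
\label{prop:top}
Fix $n$ and $\varepsilon>0$. If $K$ and $D$ are large enough, the following holds for every $Y$ and $M$. We have $\prob(|Z^*|<1)\le\varepsilon$, and the averaged law of $n$ independent samples from $\sum_xZ^*(x,\cdot)/|Z^*|$ is within $\varepsilon$ in total variation of the law of $n$ cascade samples. The thresholds for $K$ and $D$ are uniform over compact sets of exponents.
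\end{prop}

\begin{proof}
Replace every $\xi$ by $\xi/K$. The children of a vertex then have intensity at most $t^{-2}dt\otimes P_Y(dy_l\mid y_{<l})$, with equality on $t\ge1/K$. Let $T$ be the total weight of the leaves, so that $|Z^*|\ge KT$. For $a>0$, let $T^a$ be the weight that remains when the vertices with $\xi\le a$ are deleted with their descendants.

We first show that, for $0<\theta<m_1$ and uniformly in $K,M,D,Y$,
\begin{equation}
\label{eq:trunc}
\E T^\theta\le C,\qquad\E(T-T^a)^\theta\to0\quad\text{as }a\to0\ .
\end{equation}
Suppose that $V_c\ge0$ depends only on $y_c$ and the marks below $c$, and that $\E[V_c^{m_1}\mid y_c]\le\lambda$. The points $\xi_cV_c^{m_1}$ have intensity at most $\lambda t^{-2}dt$. Using Jensen's inequality for the points below $\lambda$ and subadditivity of $z^\theta$ for the others, we get
\[
\E\Big(\sum_c\xi_c^{1/m_1}V_c\Big)^\theta\le C\lambda^{\theta/m_1}\ .
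\]
Apply this inductively with $V_c=T_c$ and with $V_c=T_c-T^a_c$. It remains to bound the contribution of the children with $\xi_c\le a$. For $m_1<m'<m_2$,
\[
\E\Big(\sum_{\xi_c\le a}\xi_c^{1/m_1}T_c\Big)^{m'}\le C\int_0^at^{m'/m_1-2}dt\ ,
\]
which tends to zero. This proves~\eqref{eq:trunc}. The same bounds hold for the Ruelle cascade.

Now fix $a$, and take $K\ge1/a$. The expected number of children of the root with $\xi>a$ is $1/a$. We compare their point process, with their subtrees attached, to its fully independent version. Condition on the data of $i<D$ given children. By the Bonferroni inequalities, the probability that no other child has $\xi>a$ differs from its independent value by at most $a^{-(D-i)}/(D-i)!$. Summing over the possible sets of surviving children gives a total error of at most $(2/a)^D/D!$. In both versions, at least $D$ children survive with probability at most $a^{-D}/D!$. The independent version is within $a^{-2}/(KM)$ of a Poisson process.

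Repeat this comparison at each surviving vertex. As $K,D\to\infty$, the total variation distance between the truncated tree and the truncated marked Ruelle cascade tends to zero, uniformly in $Y$ and $M$. The total weight of the Ruelle cascade is almost surely positive. So~\eqref{eq:trunc} gives both claims if we take first $a$ small and then $K$ and $D$ large.
\end{proof}

\section{Construction of the scaffold}
\label{sec:scaffold}

\subsection{Parameters}
Take $\beta_0$ large enough for Lemma~\ref{lem:wire} below, and so that $\tau\le1/4$ for $\beta\ge\beta_0$. List the dyadic rationals of $(1,2)$ by increasing denominator. Given $r$, let $a_1<\dots<a_r$ be the first $r$ of them, rearranged, and put $m_l=\tau a_l$. The construction uses the $a_l$, and does not use $\beta$.

For each $r$ choose $D_r\ge2$ and $k_r\ge\max(4r,D_r^r)$, with $k_r$ strictly increasing, so that the following holds for $\beta\in[\beta_0,\beta_0+r]$ and $k\ge k_r$. The constant of Proposition~\ref{prop:transfer} is at most $\sqrt k$, and Proposition~\ref{prop:top} applies with $n=r$, $\varepsilon=1/r$, $D=D_r$ and $K=2^{k^8}$.

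The levels are the integers $k\ge k_1$. At level $k$ we use the value $r=r(k)$ with $k_r\le k<k_{r+1}$, and
\[
D=D_r,\qquad K=2^{k^8},\qquad M=K^5,\qquad b=16rk^8\ .
\]
Note that $rb\le k^{10}$.

A block of level $k>k_1$ has four children of level $k-1$, and a block of level $k_1$ has none. The label of a block is $x=(x_1,\dots,x_r)$, with one string of $k^8$ bits for each exponent. An element of $\Y_l$ consists of one {\it free bit} $c_l$, together with the components of the children's labels that belong to the exponent $m_l$, if they have such components. Thus $|\Y_l|\le M$, and $y=(y_1,\dots,y_r)$ encodes the children's labels $y^1,\dots,y^4$ and $r$ free bits.

\subsection{The circuit}
The options of a block are the leaves $(x,j)$ of the tree of Section~\ref{sec:tree}. Each vertex of depth $l\ge1$ has a {\it record} of $L_l$ bits. It consists of $y_l\in\Y_l$, an integer $t_l\in\{1,\dots,2^b\}$ and, if $l<r$, a {\it seed}. The seed is a polynomial of degree less than $D$ over the field with $2^{L_{l+1}}$ elements. Thus
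\[
L_l=\log_2|\Y_l|+b+DL_{l+1},\qquad L_{r+1}=0\ .
\]
The records of the children of a vertex are the values of its seed at $KM$ fixed distinct points. The root has a uniformly random seed, chosen independently for each block.

Any $D$ values of a uniform polynomial of degree less than $D$ are independent and uniform. For the analysis, attach to each vertex an independent uniform variable $V\in(0,1)$ and set
\begin{equation}
\label{eq:s}
s_l=M2^{-b}(t_l-V)\ .
\end{equation}
The marks $(y_l,s_l)$ are then $D$-independent.

Since $D^r\le k$, all records have $k^{O(1)}$ bits. Finite field arithmetic and the approximation of logarithms have circuits of polynomial size. So for each root seed there is a circuit with $k^{O(1)}$ NAND gates that, on input $(x,j)$, outputs $y$ and the binary digits of an integer $\En\in[0,k^{20}]$ with
\begin{equation}
\label{eq:energy}
\Big|\En-k^{10}\sum_l\frac{\log t_l}{a_l}\Big|\le1\ .
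\end{equation}
Fix one such circuit for each seed.

Give the block a reference sign $\eta_0$, and one sign $\eta_i$ for each input bit and each gate. The sign $\eta_i$ represents the bit $(1+\eta_0\eta_i)/2$. For a gate with inputs $z_1,z_2$ and output $1-z_3$, the integer
\[
z_1z_2-2(z_1+z_2)z_3+3z_3
\]
is zero if the output is correct and positive otherwise. Let $\Pi_0$ be four times the sum of these integers, plus a term $1-\eta\eta'$ for each of the following pairs of signs:
\begin{itemize}
\item the reference sign of the block and that of a child;
\item the sign of an output bit of $y^i$ and that of the corresponding input bit of the label of the $i$-th child.
\end{itemize}
Then $\Pi_0$ is a constant plus an integer combination of products of two signs.

Each sign of the block is represented by three {\it wires}: a vertical one, an upper horizontal one and a lower horizontal one. From now on each wire has its own sign. In $\Pi_0$, replace a product of two signs of the block by the product of the upper wire of one and the vertical wire of the other. In a product with a child's sign, use the child's vertical wire, and the block's upper or lower wire according as the child is one of the upper or lower two. Finally add $L(1-\eta\eta')$ for each horizontal wire and the vertical wire of the same sign, where $L-1$ is the sum of the absolute values of the coefficients of $\Pi_0$. Call the result $\Pi$.

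Labels and other bits are read from the vertical wires. We have $\Pi=0$ exactly when the three wires of each sign agree, the circuit is evaluated correctly, and the children have the block's reference sign and the labels $y^1,\dots,y^4$. Otherwise $\Pi\ge1$. A block has at most $k^{C_0}$ wires, for an absolute integer $C_0$.

\subsection{The couplings}
A horizontal wire will be a rectangle in layer $1$, and a vertical wire a rectangle in layer $2$. All edges inside a wire have $A_e=1$. A {\it connector} is a rung between two wires, and its endpoints are {\it contacts}. A block of level $k$ owns connectors of three kinds.
\begin{enumerate}
\item For each term $z\,\eta\eta'$ of $\Pi$, there are $k^{C_0+11}|z|$ connectors with $A_e=-\operatorname{sgn}z$ between the two wires.
\item For the digit of $\En$ with value $2^i$, there are $2^i$ connectors with $A_e=-\frac12k^{-10}$ between its vertical wire and the upper wire of $\eta_0$.
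\item For each free bit $c_l$, there is one connector between its vertical wire and the upper wire of $\eta_0$. The connectors of this kind, over all blocks, form the set $\D$.
\end{enumerate}
All other edges have $A_e=0$. A block owns at most $k^{C_1}$ connectors, for an absolute integer $C_1$.

Put $\rho_k=k^{C_1+2}$, and give the wires of level $k$ the width $w_k=4(k+1)^{C_1}\rho_{k+1}$. A block is a square in which the four children sit at the corners, separated by a horizontal and a vertical corridor of width $2k^{C_0}w_k$. Its side is
\[
\ell_k=2\ell_{k-1}+2k^{C_0}w_k,\qquad\ell_{k_1-1}=0\ .
\]
The vertical wires run side by side along the whole vertical corridor. The upper and lower wires run along the upper and lower halves of the horizontal corridor. The vertical wires of each child are extended across the half of the horizontal corridor adjacent to that child.

Distinct wires in one layer are disjoint. Two wires that are to be joined by connectors of level $k$ cross in a rectangle with sides at least $w_{k-1}=4k^{C_1}\rho_k$. We place the connectors there by a fixed rule, at distance at least $\rho_k$ from one another and from the complement of the rectangle. Distances are in the supremum norm.

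The numbers $2^{-k}\ell_k$ increase to a finite limit $\ell$. The only nonzero couplings leaving a block are those of its vertical wires, and there are at most $k^{C_0}w_k$ of them. This proves part (1) of Theorem~\ref{thm:main}.

\subsection{The stationary law}
View a block of level $k'$ from a uniformly chosen site, and let $k'\to\infty$. The probability that the site lies in a block of level $k$ tends to $(2^{-k}\ell_k/\ell)^2$, which tends to one with $k$. On that event, its position in the block is uniform and independent of the seeds. The laws therefore converge, and in the limit the blocks $B_k$ increase to $\Z^2$.

The limit is translation-invariant, since a fixed shift changes the law of the uniform site by $o(1)$. It is ergodic because the average of a bounded local function over a large block is, up to an error that vanishes as $k\to\infty$, an average of i.i.d.\ terms indexed by sub-blocks of level $k$. The number $N_k$ of bonds of $\D$ in a block satisfies $N_k=4N_{k-1}+r(k)$. Hence $4^{-k}N_k$ has a positive finite limit, and $\D$ has positive density. We have constructed a scaffold.

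\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Reduction to labels}
We first show that a wire acts on its contacts as a single spin.

\begin{lem}
\label{lem:wire}
There are $\beta_0,c,C>0$ with the following property. Consider the ferromagnet with unit couplings in a rectangle $\Delta\subset\Z^2$, with free boundary conditions and $\beta\ge\beta_0$. Take $n$ sites at distance at least $\rho$ from one another and from $\Delta^c$. The law of their spins is within $Cn|\Delta|e^{-c\rho}$ in total variation of
\begin{equation}
\label{eq:prior}
\frac12\sum_{\eta=\pm1}\prod_{i=1}^n\frac{1+\mu\eta\sigma_i}{2}\ .
\end{equation}
\end{lem}

\begin{proof}
We use the random-cluster representation~\cite{G06}. Each edge is open with conditional probability at least $\tanh\beta$. For large $\beta$, path counting then shows that a closed dual path of diameter $t$ starts from a given point with probability at most $Ce^{-t}$, whatever the boundary conditions.

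Let $O_i$ be the event that the $i$-th site is connected to distance $\rho/8$. Condition on the edges outside the box of radius $\rho/3$ about it, and couple the conditional measure monotonically with the wired measure on this box by exploring from the boundary. The two configurations can be made to agree inside the outermost open circuit of the smaller one. Hence the conditional probability of $O_i$ depends on the conditioning by at most $Ce^{-c\rho}$. In the infinite-volume wired measure, the probability of $O_i$ is within $Ce^{-c\rho}$ of the percolation probability, which is $\mu$. The boxes are disjoint, so the indicators of the $O_i$ are within $Cne^{-c\rho}$ of i.i.d.\ Bernoulli variables with mean $\mu$.

Two distinct clusters of diameter at least $\rho/8$ are separated in $\Delta$ by a closed dual path of diameter of order $\rho$. This has probability at most $C|\Delta|e^{-c\rho}$. Otherwise the sites at which $O_i$ holds receive one common uniform spin, and the others receive independent uniform spins. For i.i.d.\ indicators this gives the law~\eqref{eq:prior}.
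\end{proof}

Fix $\beta\ge\beta_0$ and $\nu$. Constants, and the meaning of ``large $k$'', may now depend on $\beta$. We write $e^{\pm\delta}$ for a factor in $[e^{-\delta},e^\delta]$.

A wire of level $k$ has area $O(4^k)$ and $n=O(k^{C_1})$ contacts, at distance at least $\rho_k=k^{C_1+2}$ from one another. Every configuration has probability at least $((1-\mu)/2)^n$ under~\eqref{eq:prior}. So for large $k$, summing out the other spins of the wire produces a constant times~\eqref{eq:prior}, up to a factor $\exp(\pm e^{-k^2})$ that is uniform in the contact spins.

If the contacts of a connector with coupling $A$ have the weights $(1+\mu\eta\sigma)/2$ and $(1+\mu\eta'\sigma')/2$, summing them out gives a constant times $e^{\kappa(A)\eta\eta'}$, where
\[
\kappa(A)=\operatorname{artanh}(\mu^2\tanh\beta A)\ .
\]
For the connector $e\in\D$ of the free bit $c_l$, we keep the value $\omega_e=\sigma\sigma'$ fixed. With $\eta\eta'=2c_l-1$, the sum is
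\[
\gamma_l(c_l,\omega_e)=\tfrac12e^{\beta g_e\omega_e}\big(1+\mu^2(2c_l-1)\omega_e\big)\ .
\]

For a block $v$, let $\D_v$ be the set of bonds of $\D$ inside it, and let $\omega=(\sigma_e)_{e\in\D_v}$. Given signs $\eta$ for the wires of $v$, consider the following system. It contains all wires of the strict descendants of $v$, and all connectors owned by $v$ or its descendants. A contact on a wire of $v$ with sign $\eta_i$ has the weight $(1+\mu\eta_i\sigma)/2$. Let $\hat Z_v(\eta,\omega)$ be the partition function of this system with $\omega$ fixed. It is positive and even in $\eta$. Define
\[
Z_v(x,\omega)=\sum_{\eta\text{ with label }x}\hat Z_v(\eta,\omega)\ .
\]
If $v$ has children $v_1,\dots,v_4$, put
\begin{equation}
\label{eq:Y}
Y_v(y,\omega)=\prod_{i=1}^4Z_{v_i}(y^i,\omega|_{\D_{v_i}})\prod_{l=1}^r\gamma_l(c_l,\omega_{e_l})\ ,
\end{equation}
where $e_l$ is the connector of $c_l$. The four weights $Z_{v_i}$ are i.i.d., and $Y_v$ is independent of the seed of $v$. Let $Z_v^*$ be the weight obtained from $Y_v$ and the marks of $v$ as in Section~\ref{sec:tree}.

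\begin{lem}
\label{lem:reduce}
Let $v$ have a large level $k$, and put $\delta=k^{-4}$.
\begin{enumerate}
\item[(a)] Under the free Gibbs measure in $v$, the probability of $\omega$ is a constant times $e^{\pm\delta}\sum_xZ_v(x,\omega)$.
\item[(b)] With probability at least $1-1/K$, there are a number $z>0$ and a weight $Z^\flat$ such that
\[
e^{-\delta}Z_v^*\le zZ_v\le e^{\delta}Z^*_v+Z^\flat,\qquad\|Z^\flat\|^{m_1}\le\delta\ .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by summing out the wires of $v$, cut off at the boundary of the block.

For (b), sum out the wires of the four children, and then the contacts of the connectors owned by $v$. Up to a constant and a factor $e^{\pm\delta/3}$, the weight $Z_v(x,\omega)$ equals
\begin{equation}
\label{eq:expand}
\sum_{\eta\text{ with label }x}\ \sum_{\eta^1,\dots,\eta^4}
\exp\Big(-\kappa(1)k^{C_0+11}\,\Pi-2\kappa(\tfrac12k^{-10})\,\En\Big)\prod_l\gamma_l\prod_i\hat Z_{v_i}(\eta^i,\omega|_{\D_{v_i}})\ .
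\end{equation}
In this sum the free bits and the digits of $\En$ are read relative to the upper wire of $\eta_0$. In particular $\En\ge0$ in every term.

The terms with $\Pi=0$ are indexed by an option, a reference sign, and the unconstrained signs of the children. Since $\hat Z_{v_i}$ is even, they sum to
\[
\frac18\sum_je^{-2\kappa(\frac12k^{-10})\En}\,Y_v(y,\omega)\ .
\]
We have $2\kappa(\frac12k^{-10})=\beta\mu^2k^{-10}+O(k^{-30})$ and $\beta\mu^2/a_l=1/m_l$. By~\eqref{eq:energy}, the exponential is $e^{\pm\delta/3}\prod_lt_l^{-1/m_l}$.

The tree has at most $rK^{6r}$ marked vertices, and $2^{b/2}=K^{8r}$. So with probability at least $1-1/K$, all the $t_l$ exceed $2^{b/2}$. On this event we may replace each $t_l$ by $t_l-V$, at the cost of a factor $e^{\pm\delta/3}$. By~\eqref{eq:star} and~\eqref{eq:s}, the terms with $\Pi=0$ then sum to $e^{\pm2\delta/3}z'Z_v^*$, where
\[
z'=\frac18\|Y_v\|\prod_l\Big(\frac{M}{2^b|\Y_l|}\Big)^{1/m_l}\ge\frac18\,2^{-rb/m_1}\,|Y_v|\ .
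\]
The terms with $\Pi\ge1$, summed also over $x$ and $\omega$, contribute at most
\[
2^{k^{C_0}}\exp\big(-\kappa(1)k^{C_0+11}\big)\,|Y_v|\ .
\]
Divide by $z'$, and recall that $rb\le k^{10}$ and $m_1>\tau$. For large $k$ the remainder $Z^\flat$ has total mass at most $e^{-k^{11}}$. By Lemma~\ref{lem:norm}(a), $\|Z^\flat\|^{m_1}\le K^r|Z^\flat|^{m_1}\le\delta$.
\end{proof}

Suppose that the event in (b) holds and that $\|Z_v^*\|\ge1$. Lemma~\ref{lem:norm}(a,b), applied to $e^{-\delta}Z_v^*\le zZ_v$, gives
\[
\TV(P_{Z_v},P_{Z_v^*})^2\le2\delta+\delta/m_1\ .
\]
Combine this with Lemma~\ref{lem:norm}(c) and with Proposition~\ref{prop:transfer}, applied conditionally on $Y_v$. Since $W=k^8\log2$, the choice of $k_r$ yields, for all large $k$ and all $S$ and $l$,
\begin{equation}
\label{eq:step}
\E\,|Q_l(Z_v)-Q_l(Y_v)|\le\varepsilon_k:=Ck^{-3/2}\ .
\end{equation}

\subsection{Convergence of the overlaps}
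Let $u\in(0,1)$ be different from all the exponents, and let $l(u)$ be the number of exponents of $v$ below $u$. Draw $x_{\le l(u)}$ from $P_{Z_v}$, and then draw $\omega$ and $\omega'$ independently from the conditional law. Let $\bE_{v,u}$ denote expectation over this pair and the environment. Define $\bE^Y_{v,u}$ in the same way from $Y_v$. By~\eqref{eq:Y}, under $\bE^Y_{v,u}$ the restrictions of the pair to the four children are independent, with the laws $\bE_{v_i,u}$.

For $I\subset\D_v$ put $R_I=|I|^{-1}\sum_{e\in I}\omega_e\omega'_e$. Apply~\eqref{eq:step} to $S=|I|^{-1/2}(\omega_e)_{e\in I}$ and to $S\otimes S$. This gives
\begin{equation}
\label{eq:moments}
\big|\bE_{v,u}R_I^p-\bE^Y_{v,u}R_I^p\big|\le\varepsilon_k,\qquad p=1,2\ .
\end{equation}
Let $q_k(u)$ and $\chi_k(u)$ be the mean and variance of $R_{\D_v}$ under $\bE_{v,u}$. This overlap differs from the average of the children's overlaps by at most $2r(k)/N_k$. Hence
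\[
|q_k(u)-q_{k-1}(u)|\le C\varepsilon_k,\qquad\chi_k(u)\le\tfrac14\chi_{k-1}(u)+C\varepsilon_k\ .
\]
So $q_k$ converges to a function $q$, and $\chi_k$ converges to zero, both uniformly in $u$. Iterating~\eqref{eq:moments} with $I=\D_w$ shows that, if $w$ has level $j$ and is equal to $v$ or is a descendant of $v$, then
\begin{equation}
\label{eq:conc}
\bE^Y_{v,u}\big(R_{\D_w}-q(u)\big)^2\le\vartheta_j\ ,
\end{equation}
where $\vartheta_j\to0$ does not depend on $v$ or $u$.

Now take $n$ samples from the free Gibbs measure in $v$. By Proposition~\ref{prop:top}, $|Z_v^*|\ge1$ with probability tending to one. Lemma~\ref{lem:reduce} then shows that the Gibbs law of $\omega$ is within $O(\delta)$ of $\sum_xZ^*_v(x,\cdot)/|Z^*_v|$, again with probability tending to one. So, by Proposition~\ref{prop:top}, the bond variables of our samples can be coupled with cascade samples of $Y_v$ to agree with probability $1-o(1)$.

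We may generate the genealogy of the cascade samples from an independent copy of $U$. Given $U_{ab}=u$, the pair $(\omega^a,\omega^b)$ has the law $\bE^Y_{v,u}$. Therefore~\eqref{eq:conc} gives, in this coupling,
\begin{equation}
\label{eq:couple}
\E\big(R_w(\sigma^a,\sigma^b)-q(U_{ab})\big)^2\le\vartheta_j+o(1)\qquad\text{as }k\to\infty\ ,
\end{equation}
uniformly in $w$. Taking $w=v$ proves the convergence in Theorem~\ref{thm:main}.

\subsection{The shape of $q$}
For each bond $e$, the quantity $\bE_{v,u}\,\omega_e\omega'_e$ is the mean square of a conditional expectation. It is thus nonnegative and nondecreasing in $u$. The same follows for $q$, which we extend monotonically to the countable set of exponents. All exponents lie in $(\tau,2\tau)$, so $q$ is constant on $(0,\tau)$ and on $(2\tau,1)$.

Let $m$ be an exponent and let $u<m<u'$, where $u$ and $u'$ are not exponents. Every block $w$ of sufficiently high level $j$ has a free bit $c$ belonging to $m$. Let $e$ be its connector and $\gamma$ the corresponding factor of~\eqref{eq:Y}. Under $P_{Y_w}$, the bit $c$ has probabilities proportional to $(\sum_{\omega_e}\gamma(c,\omega_e))^m$, which are both positive. The two conditional means of $\omega_e$ are
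\[
\frac{\tanh\beta g_e\pm\mu^2}{1\pm\mu^2\tanh\beta g_e}\ ,
\]
and these are distinct. Consequently
\[
d_m:=\bE^Y_{w,u'}\,\omega_e\omega'_e-\bE^Y_{w,u}\,\omega_e\omega_e'=\E\,\mathrm{Var}_{P_{Y_w}}\big(P_{Y_w}(\omega_e\mid c)\big)
\]
is positive, and it depends only on $m$, $\beta$ and $\nu$.

Choose $j$ so large that $4\sum_{i\ge j}\varepsilon_i\le d_m$. By~\eqref{eq:moments}, every ancestor $v$ of $w$ satisfies
\[
\bE_{v,u'}\,\omega_e\omega'_e-\bE_{v,u}\,\omega_e\omega'_e\ge d_m/2\ .
\]
A block of level $k$ contains $4^{k-j}$ such bonds, and all its other bonds make nonnegative contributions to $q_k(u')-q_k(u)$. Hence
\[
q(u')-q(u)\ge\frac{d_m}{2}\lim_{k\to\infty}\frac{4^{k-j}}{N_k}>0\ .
\]
The exponents are dense in $(\tau,2\tau)$, so $q$ is strictly increasing there. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Corollaries \ref{cor:meta} and \ref{cor:inc}}
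\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:meta}]
Let $\Gamma_k$ be the free Gibbs measure in $B_k$, extended by independent uniform spins outside it. If $B_k$ does not exist, let all the spins be independent and uniform. By compactness, the laws of $(\Sc,g,\Gamma_k)$ converge along a subsequence. The law of $(\Sc,g)$ does not depend on $k$, so the convergence holds for bounded test functions that are continuous in the state and only measurable in $(\Sc,g)$.

The DLR equations in a fixed finite set hold for $\Gamma_k$ with probability tending to one, and they pass to the limit. The state $\Gamma_k^I$ does not depend on $g_I$, and the reweighting is continuous, so the limit is coupling-covariant. The origin and any fixed site lie in the same block of level $k$ with probability tending to one, so the limit is translation-invariant. It is therefore a metastate.

The law of $(\Sc,\sigma^1,\sigma^2,\dots)$ is translation-invariant, and the limits $R_{ab}$ exist by the ergodic theorem. The position of $B_j$ in $B_k$ is independent of the seeds and of $g$, so we may apply~\eqref{eq:couple} with $w=B_j$ and let $k\to\infty$. It follows that, under the metastate, $R_{B_j}(\sigma^a,\sigma^b)$ is Cauchy in probability as $j\to\infty$. Its limits $\tilde R_{ab}$ have the joint law of $(q(U_{ab}))$.

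Since the blocks increase to $\Z^2$, the limit $\tilde R_{ab}$ is invariant under translations. By stationarity, the overlap in the block of level $j$ about any given site is close to $\tilde R_{ab}$ in probability when $j$ is large. A large square is a union of such blocks, apart from a fraction of its sites whose expectation vanishes as $L\to\infty$ and then $j\to\infty$. These blocks all contain $N_j$ bonds of $\D$, and $\D$ has positive density. Hence $R_{ab}=\tilde R_{ab}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inc}]
Generate the samples of Corollary~\ref{cor:meta} by drawing pure states $\Gamma^1,\Gamma^2,\dots$ independently from the extremal decomposition of $\Gamma$, and then drawing $\sigma^a$ from $\Gamma^a$. The overlap $R_{ab}$ is a tail function of each of its arguments. It is therefore almost surely constant given the pure states, and by bounded convergence it equals the spatial average of $\Gamma^a(\sigma_e)\Gamma^b(\sigma_e)$ over $e\in\D$.

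Let $q_{\max}$ be the value of $q$ on $(2\tau,1)$. Almost surely $q(U_{ab})=q_{\max}$ if and only if $U_{ab}>2\tau$. So the relation $R_{ab}=q_{\max}$ has infinitely many classes, each of them infinite. If $a\ne a'$ are in one class and $b$ is in another, then
\[
\liminf_{L\to\infty}\frac{1}{|\D\cap E([-L,L]^2)|}\sum_{e\in\D\cap E([-L,L]^2)}\big|\Gamma^a(\sigma_e)-\Gamma^b(\sigma_e)\big|\ge R_{aa'}-R_{ba'}>0\ .
\]
Thus $\Gamma^a$ and $\Gamma^b$ are incongruent on $\D$. One representative from each class gives the required family.

Finally, by the DLR equations, the marginal of any Gibbs state on $\Lambda$ is within a factor $\exp(\pm2\beta\sum_{e\in\partial\Lambda}|J_e|)$ of the free Gibbs measure. As in~\cite{ANSW14}, this implies $|F_\Lambda|\le4\beta\sum_{e\in\partial\Lambda}|J_e|$. Part (1) of Theorem~\ref{thm:main} now gives~\eqref{eq:polylog}.
\end{proof}

\end{document}
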